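\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Normal embedding and Zariski's question]{Lipschitz normally embedded hypersurfaces and Zariski's multiplicity question}
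\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set is \emph{Lipschitz normally embedded (LNE)} when its length metric is comparable with the Euclidean one. For LNE normal complex surface germs, the topology determines the multiplicity. We show that normal embedding gives no such rigidity for hypersurfaces of high dimension. We prove that, for any weighted homogeneous isolated singularity, every sufficiently high Thom--Sebastiani power can be deformed to an LNE singularity without changing its embedded topological type or its multiplicity. Applied to a recent example of OpenAI, this yields two LNE isolated hypersurface singularities with the same embedded topological type and different multiplicities. They can moreover be taken linearly $k$-connected, for any given $k$. The main step is a genericity theorem: whatever multidegrees are prescribed, a general polynomial in sufficiently large blocks of variables has uniformly LNE fibres.
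\end{abstract}

\maketitle

\section{Introduction}

Distances on a connected algebraic set $X\subset\C^n$ can be measured in the ambient space or along $X$. This gives the outer distance $\|x-y\|$ and the inner distance
$$
d_X(x,y)=\inf\{\operatorname{length}(\gamma);\ \gamma \text{ is a path in } X \text{ from } x \text{ to } y\}.
$$
Following Birbrair and Mostowski \cite{BMo}, $X$ is called Lipschitz normally embedded (LNE) if $d_X(x,y)\le C\|x-y\|$ for some constant $C$ and all $x,y\in X$.

For complex germs this is a strong condition, and much of the literature is about what it forces.
\begin{itemize}
\item Tangent cones and links:
 \begin{enumerate}
 \item[-] the tangent cone of an LNE germ is reduced and LNE \cite{FS};
 \item[-] a germ with connected link is LNE exactly when its links of small radii are LNE with a common constant \cite{MS}.
 \end{enumerate}
\item Surfaces:
 \begin{enumerate}
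 \item[-] a rational singularity is LNE exactly when it is minimal \cite{NPP};
 \item[-] the LNE superisolated singularities are determined in \cite{MP};
 \item[-] the topological type of an LNE normal surface germ determines its multiplicity and the topological type of its generic discriminant curve \cite{BFP}.
 \end{enumerate}
\item Higher dimensions:
 \begin{enumerate}
 \item[-] cones over projective manifolds and several varieties of matrices are LNE \cite{KPR};
 \item[-] in higher codimension, such cones can be homeomorphic and have different multiplicities \cite{BFSV}.
 \end{enumerate}
\end{itemize}
The survey \cite{FP} points out that few families of LNE singularities are known, and that it is unclear whether the property is common among isolated complex singularities.

Zariski \cite{Z} asked whether the embedded topological type of a hypersurface germ determines its multiplicity. Counterexamples were recently given in \cite{O1,O2}, so the problem is now to find which additional hypotheses give a positive answer. One can put a metric condition on the homeomorphism: multiplicity is invariant under ambient bi-Lipschitz maps of $\C^n$ for $n\le4$ \cite{Sa}. One can also put a metric condition on the germs, and the theorem of \cite{BFP} suggests which one.

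\medskip
\noindent\textbf{Question 1.} Do LNE hypersurface germs with the same embedded topological type have the same multiplicity?
\medskip

We show that the answer is no, even under the higher analogues of normal embedding. Call $X$ \emph{linearly $k$-connected} if every ball of $X$ of radius $\rho$ lies in a $k$-connected subset of the concentric ball of radius $C\rho$, where balls are taken in the outer metric. For algebraic sets, the case $k=0$ already implies that $X$ is LNE.

\begin{customthm}{\ref*{thm:zariski}}
For every $k\ge0$ there are an integer $n$ and weighted homogeneous polynomials $F,G$ on $\C^n$, with isolated critical points, such that:
\begin{enumerate}
\item[(i)] $(\C^n,V(F),0)$ and $(\C^n,V(G),0)$ are homeomorphic;
\item[(ii)] $V(F)$ and $V(G)$ are LNE and linearly $k$-connected;
\item[(iii)] the critical loci of the initial forms of $F$ and $G$ have codimension at least $k+2$;
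\item[(iv)] the multiplicities of $V(F)$ and $V(G)$ at $0$ are $2$ and $3$.
\end{enumerate}
\end{customthm}

This follows from a normal embedding theorem within the complex category. The theorem of \cite{BMo} gives every compact connected semialgebraic set an LNE model with an equivalent inner metric, but its literal complex analogue fails \cite{BFN}. We prove a version which preserves the embedded topology and the multiplicity, after stabilization. Write $f^{[r]}$ for the sum of $r$ copies of $f$ in separate variables. It has the same order at $0$ as $f$.

\begin{customthm}{\ref*{thm:stable}}
Let $f$ be a weighted homogeneous polynomial on $\C^s$ with an isolated critical point at $0$. Let $k\ge0$ and $r\ge4(s+k+2)$. Then there is a polynomial $F$ on $\C^{rs}$ with an isolated critical point, and with the same weights, multiplicity and embedded topological type as $f^{[r]}$, whose fibres are LNE and linearly $k$-connected with a common constant. The critical locus of its initial form has codimension at least $k+2$.
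\end{customthm}

In general $V(f^{[r]})$ itself is not LNE (Example \ref{ex:sum}), so a deformation is needed. It is provided by Theorem \ref{thm:generic}: for an arbitrary finite set of multidegrees in $s$ blocks of $r\ge 4(s+k+2)$ variables, a general polynomial with these multidegrees has uniformly LNE and linearly $k$-connected fibres. The bound on $r$ does not involve the degrees. In this sense, normal embedding is typical in high dimension.

Let us indicate what is borrowed and what is left open. The topological equivalence in Theorem \ref{thm:zariski} comes from the preprint \cite{O1}, whose result is quoted as Theorem \ref{thm:openai}. Theorems \ref{thm:generic} and \ref{thm:stable} do not depend on it. Rescaled limits were used to study normal embedding in \cite{FS}. The relation between a small critical locus and high connectivity goes back to Kato and Matsumoto \cite{KM}. Measuring a form by the codimension of its critical locus is due to Birch \cite{Bi}; see also \cite{AH}. We do not settle the invariance of multiplicity under ambient bi-Lipschitz maps, which is open for $n\ge5$.

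Section \ref{sec:prelim} contains a sufficient condition for linear $k$-connectedness (Proposition \ref{prop:criterion}) and two lemmas on multihomogeneous polynomials. Section \ref{sec:main} contains the proofs of the three theorems, their corollaries, and examples showing that neither the deformation nor the stabilization can be omitted.

\section{Preliminaries}\label{sec:prelim}

We write $V(F)=F^{-1}(0)$ and $\Crit(F)=\{x;\ dF(x)=0\}$. The closed Euclidean ball with centre $x$ and radius $\rho$ is $B(x;\rho)$. A \emph{form} is a homogeneous polynomial. The \emph{initial form} and the \emph{top form} of a nonzero polynomial are its nonzero homogeneous components of lowest and of highest degree. Weights are always positive. A $0$-connected space is one that is nonempty and path-connected.

\subsection{LNE and linearly connected sets}

\begin{definition}
Let $k\ge0$ and $C\ge1$. A set $X\subset\C^n$ is \textbf{linearly $k$-connected} with constant $C$ if, for all $x\in X$ and $\rho>0$, there is a $k$-connected set $W$ such that
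$$
X\cap B(x;\rho)\subset W\subset X\cap B(x;C\rho).
$$
\end{definition}

We use the following bound of D'Acunto and Kurdyka \cite{DK}. Given $N$ and $D$, there is a constant $K$ with this property: if $Y\subset\R^N$ is the zero set of a polynomial of degree at most $D$ and lies in a ball of radius $R$, then each connected component of $Y$ has inner diameter at most $KR$.

\begin{proposition}\label{prop:lne}
Let $F$ be a polynomial of degree at most $D$ on $\C^n$. If $V(F)$ is linearly $0$-connected with constant $C$, then it is LNE with a constant depending only on $n$, $D$ and $C$.
\end{proposition}

\begin{proof}
Let $x\ne y$ be points of $V(F)$ and put $R=C\|x-y\|$. These points are joined by a path in $V(F)\cap B(x;R)$. The map $z\mapsto(z,\sqrt{R^2-\|z-x\|^2})$ lifts this path to
$$
Y=\{(z,\tau)\in\C^n\times\R;\ F(z)=0,\ \|z-x\|^2+\tau^2=R^2\}.
$$
The set $Y$ lies in a ball of radius $R$ and is defined by one real polynomial of degree at most $\max(2D,4)$. So the lifts of $x$ and $y$ are at inner distance at most $KR$ in $Y$. Projecting to $\C^n$, we get $d_{V(F)}(x,y)\le KC\|x-y\|$.
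\end{proof}

An LNE algebraic set has LNE germs at all its points, by the arc criterion of \cite{BMe}.

\subsection{Limits of polynomials}

\begin{definition}
The \textbf{rank} of a form $Q$ of degree $m\ge2$ on $\C^n$ is $\rk Q=n-\dim\Crit(Q)$. The zero form has rank $0$.
\end{definition}

\begin{lemma}\label{lem:rank}
Let $m,c\ge2$.
\begin{enumerate}
\item[(a)] The forms of degree $m$ and rank less than $c$, including $0$, make up a Zariski closed cone.
\item[(b)] For every linear subspace $L$ we have $\rk(Q|_L)\le\rk Q$.
\item[(c)] If $\rk Q\ge c$, there is a linear subspace $L$ of dimension $c$ such that $\Crit(Q|_L)=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Crit(Q)$ is a cone, its dimension equals its dimension at $0$. The latter is upper semicontinuous in $Q$, which gives (a). For (b), the set $\Crit(Q|_L)$ contains $\Crit(Q)\cap L$, whose dimension is at least $\dim L-\rk Q$.

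For (c), take a general $L$ of dimension $c$. It meets $\Crit(Q)$ only at $0$ and, by Bertini's theorem, it is transverse to $V(Q)\setminus\Crit(Q)$. A nonzero critical point of $Q|_L$ would lie in $V(Q)$ by Euler's identity, and this would contradict transversality.
\end{proof}

The next fact is classical. We recall its proof.

\begin{lemma}\label{lem:fibres}
Let $c\ge2$, let $q$ be a form on $\C^c$ with $\Crit(q)=\{0\}$, and let $D\ge\deg q$. Then $q$ has an open neighbourhood $\mathcal O$, in the space of polynomials of degree at most $D$, such that $V(g)\cap B(0;1)$ is $(c-2)$-connected for all $g\in\mathcal O$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be an open ball around $q$ so small that, for $g\in\mathcal O$, zero is a regular value of the restriction of $g$ to the unit sphere. Then $\Sigma_g=V(g)\cap\Crit(g)\cap B(0;1)$ is a compact analytic subset of the open ball, and so it is finite.

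By Remmert's theorem, the $g$ with $\Sigma_g\neq\emptyset$ form an analytic subset of $\mathcal O$. Its complement contains $q-\varepsilon$ for small $\varepsilon\ne0$, and hence is nonempty and connected. By Ehresmann's theorem, $V(g)\cap B(0;1)$ is diffeomorphic to the Milnor fibre of $q$ whenever $\Sigma_g=\emptyset$. This fibre is $(c-2)$-connected \cite{Mi}.

For arbitrary $g\in\mathcal O$ and small $\varepsilon\neq0$, the set $V(g)\cap B(0;1)$ is obtained up to homotopy from $V(g-\varepsilon)\cap B(0;1)$ by coning off the Milnor fibres of the points of $\Sigma_g$. These are bouquets of $(c-1)$-spheres up to homotopy \cite{Mi}. So only $c$-cells are attached, and $(c-2)$-connectedness is preserved.
\end{proof}

\begin{definition}
Let $\mathcal F$ be a set of nonzero polynomials of bounded degree on $\C^n$. A \textbf{limit} of $\mathcal F$ is a nonzero polynomial of the form
$$
P(w)=\lim_{j\to\infty}c_jF_j(x_j+\rho_jw),
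$$
where $F_j\in\mathcal F$, $x_j\in\C^n$, $\rho_j>0$ and $c_j\in\C$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $\mathcal F$ be a set of nonzero polynomials of degree at most $D$ on $\C^n$, and let $k\ge0$. Assume that every limit of $\mathcal F$ of degree at least $2$ has a top form of rank at least $k+2$. Then the sets $V(F)$, $F\in\mathcal F$, are linearly $k$-connected and LNE with a common constant.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:lne}, it suffices to prove linear $k$-connectedness with a common constant. Suppose this fails. Then for each $j\geq 1$ there are $F_j\in\mathcal F$, $x_j\in V(F_j)$ and $\rho_j>0$ such that the polynomial $P_j(w)=c_jF_j(x_j+\rho_jw)$, normalized to have norm $1$, has the following property:
\begin{equation}\label{eq:bad}
\text{no $k$-connected set lies between } V(P_j)\cap B(0;1) \text{ and } V(P_j)\cap B(0;j).
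\end{equation}
Passing to a subsequence, we may assume that $P_j\to P\ne0$. Since $P(0)=0$, the degree $m$ of $P$ is positive.

Assume first that $m=1$. In suitable unitary coordinates $(y,z)\in\C^{n-1}\times\C$ we have $P=az$ with $a\ne0$. For large $j$ and $\|y\|\le1$, Rouch\'e's theorem shows that $P_j(y,\cdot)$ has exactly one zero in $\{|z|\le1\}$. So the compact set $V(P_j)\cap\{\|y\|\le1,\ |z|\le1\}$ projects homeomorphically onto a ball. This contradicts \eqref{eq:bad}.

Assume now that $m\ge2$, and let $Q$ be the top form of $P$. By Lemma \ref{lem:rank}(c), there is a subspace $L$ of dimension $k+2$ such that $q=Q|_L$ has $\Crit(q)=\{0\}$. Let $\mathcal O$ be the neighbourhood of $q$ given by Lemma \ref{lem:fibres}, and let $\Delta$ be the closed unit ball of $L^\perp$.

As $R\to\infty$, the polynomials $\zeta\mapsto R^{-m}P(y+R\zeta)$ on $L$ converge to $q$, uniformly in $y\in\Delta$. Fix $R\ge1$ such that they all belong to $\mathcal O$. They form a compact subset of $\mathcal O$. Hence, for large $j$, the polynomials $\zeta\mapsto R^{-m}P_j(y+R\zeta)$ also belong to $\mathcal O$ for all $y\in\Delta$. Put
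$$
W_j=V(P_j)\cap\{y+z;\ y\in\Delta,\ z\in L,\ \|z\|\le R\}.
$$
By Lemma \ref{lem:fibres}, all the fibres of the orthogonal projection $W_j\to\Delta$ are $k$-connected. In particular this map is onto and, since $W_j$ is compact, $W_j$ is connected.

The set $W_j$ and the fibres are compact and semialgebraic, so they are finite polyhedra. By Smale's theorem \cite{Sm}, a continuous surjection between connected finite polyhedra, whose fibres are $k$-connected finite polyhedra, induces isomorphisms on $\pi_i$ for $i\le k$. Therefore $W_j$ is $k$-connected. Since
$$
V(P_j)\cap B(0;1)\subset W_j\subset V(P_j)\cap B(0;R+1),
$$
this contradicts \eqref{eq:bad} for large $j$.
\end{proof}

\subsection{Multihomogeneous polynomials}

From now on $n=rs$ and $\C^n=(\C^r)^s$. A point is written $w=(w_1,\dots,w_s)$, with \emph{blocks} $w_i=(w_{i1},\dots,w_{ir})$. For $a\in\N^s$ we put $|a|=a_1+\dots+a_s$. We denote by $\PP_a$ the space of polynomials which are homogeneous of degree $a_i$ in $w_i$ for each $i$. For a finite set $\A\subset\N^s$, let
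$$
\PP_\A=\bigoplus_{a\in\A}\PP_a .
$$

The first lemma says that having small rank imposes a number of conditions which is quadratic in $r$. The number $n$ of variables is only linear in $r$.

\begin{lemma}\label{lem:codim}
Let $k\ge0$, $r\ge4(s+k+2)$ and $b\in\N^s$ with $|b|\ge2$. Then the closed cone
$$
Z_b=\{Q\in\PP_b;\ \rk Q<k+2\}
$$
has codimension greater than $n$ in $\PP_b$.
\end{lemma}

\begin{proof}
Put $c=k+2$ and $h=\lfloor r/2\rfloor$. Write $b=b'+b''$ with $b',b''\in\N^s$ both nonzero, and let $p=|b'|$ and $q=|b''|$. To an $h\times h$ matrix $A$ we associate
$$
Q_A=\sum_{j,l=1}^hA_{jl}\prod_{i=1}^s w_{ij}^{\,b'_i}\,w_{i,h+l}^{\,b''_i}\in\PP_b .
$$
The map $A\mapsto Q_A$ is linear and injective.

We show that $\rk Q_A\ge c$ whenever the matrix $A$ has rank at least $c$. Restrict $Q_A$ to the subspace parametrized by $(y,z)\in\C^h\times\C^h$ through $w_{ij}=y_j$ and $w_{i,h+l}=z_l$, any remaining coordinates being zero. The restriction is
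$$
\widetilde Q=\sum_j y_j^{\,p}\,\ell_j(z),\qquad\text{where }\ \ell_j(z)=\sum_lA_{jl}z_l^{\,q}.
$$
Let $J$ index $c$ linearly independent rows of $A$. At a critical point of $\widetilde Q$ we have $y_j^{\,p-1}\ell_j(z)=0$ for all $j$. So $\Crit(\widetilde Q)$ is contained in the union, over $I\subset J$, of the sets
$$
\{y_j=0 \text{ for } j\in I\}\cap\{\ell_j(z)=0 \text{ for } j\in J\setminus I\}.
$$
Each of them has codimension $c$, because $z\mapsto(z_1^q,\dots,z_h^q)$ is a finite surjective map. By Lemma \ref{lem:rank}(b), $\rk Q_A\ge\rk\widetilde Q\ge c$.

The matrices of rank less than $c$ form a cone of codimension $(h-c+1)^2$. A general linear subspace of this dimension meets that cone only at $0$, so its image in $\PP_b$ meets $Z_b$ only at $0$. Hence $Z_b$ has codimension at least $(h-k-1)^2$. Finally, $h\ge2(s+k+2)$ gives
$$
(h-k-1)^2>h(h-2k-2)\ge h(2s+2)>(2h+1)s\ge rs. \qedhere
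$$
\end{proof}

Fix a finite set $\A\subset\N^s$. For $b\in\N^s$ and $x\in\C^n$, let
$$
T^b_x\colon\PP_\A\to\PP_b
$$
be the linear map sending $F$ to the component of multidegree $b$ of $w\mapsto F(x+w)$. It depends polynomially on $x$. Let
$$
X_b\subset\mathbb P\big(\operatorname{Hom}(\PP_\A,\PP_b)\big)
$$
be the closure of $\{[T^b_x];\ x\in\C^n,\ T^b_x\ne0\}$. The latter set is constructible, so its Euclidean and Zariski closures agree. Thus $X_b$ is a projective algebraic set of dimension at most $n$. It is empty for all but finitely many $b$.

\begin{lemma}\label{lem:onto}
If $[T]\in X_b$, then $T$ is surjective.
\end{lemma}

\begin{proof}
Write $x=(\lambda_1u_1,\dots,\lambda_su_s)$ with $\lambda_i\ge0$ and $\|u_i\|=1$. Let $a\in\A$. The restriction of $T^b_x$ to $\PP_a$ is zero unless $a_i\ge b_i$ for all $i$. In that case, by Taylor's formula, it is a scalar multiple of
$$
D_{a,u}=\prod_{i=1}^s\partial_{u_i}^{\,a_i-b_i}\colon\PP_a\to\PP_b ,
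$$
where $\partial_{u_i}$ is the derivative in the direction $u_i$ of the $i$-th block. A derivative in a nonzero direction maps the forms of degree $e+1$ onto the forms of degree $e$. So $D_{a,u}$ is surjective.

Now write $T=\lim_j c_jT^b_{x^{(j)}}$. After passing to a subsequence, the tuples of unit vectors $u^{(j)}$ attached to $x^{(j)}$ converge to a tuple of unit vectors $u$. Since $T\ne0$, there is $a\in\A$ with $T|_{\PP_a}\ne0$. This restriction is a limit of scalar multiples of $D_{a,u^{(j)}}$, and $D_{a,u^{(j)}}\to D_{a,u}\neq0$. It is therefore a nonzero multiple of $D_{a,u}$, and so it is surjective.
\end{proof}

\section{Main Results}\label{sec:main}

We first prove that normal embedding is generic. Then we apply this to weighted homogeneous singularities and answer Question 1.

\begin{theorem}\label{thm:generic}
Let $k\ge0$ and $r\ge4(s+k+2)$. Let $\A\subset\N^s$ be a finite set containing some $a$ with $|a|\ge2$. Then there is a nonempty Zariski open set $\mathcal U\subset\PP_\A$ such that, for every $F\in\mathcal U$:
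\begin{enumerate}
\item[(i)] the fibres $F^{-1}(t)$, $t\in\C$, are LNE and linearly $k$-connected with a constant independent of $t$;
\item[(ii)] at each critical point $x$ of $F$, the initial form of $w\mapsto F(x+w)-F(x)$ has rank at least $k+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the set of nonconstant $F\in\PP_\A$ such that
\begin{equation}\label{eq:generic}
T(F)\notin Z_b\quad\text{for all } b \text{ with } |b|\ge2 \text{ and all } [T]\in X_b .
\end{equation}

\begin{claim}\label{claim:open}
The set $\mathcal U$ is Zariski open and nonempty.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:open}]
Fix $b$ with $|b|\ge2$ and $X_b\ne\emptyset$, and consider the closed algebraic set
$$
I_b=\{([T],F)\in X_b\times\PP_\A;\ T(F)\in Z_b\}.
$$
Its fibre over $[T]$ is $T^{-1}(Z_b)$. By Lemmas \ref{lem:onto} and \ref{lem:codim}, this fibre has codimension greater than $n$ in $\PP_\A$. Since $\dim X_b\le n$, we get $\dim I_b<\dim\PP_\A$. As $X_b$ is projective, the image of $I_b$ in $\PP_\A$ is a proper Zariski closed subset. Only finitely many $b$ occur, and the claim follows.
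\end{proof}

Fix $F\in\mathcal U$ and let $\mathcal F=\{F-t;\ t\in\C\}$. Consider a limit of $\mathcal F$,
$$
P(w)=\lim_jc_j\big(F(x^{(j)}+\rho_jw)-t_j\big),
$$
and write $P=\sum_bP_b$ with $P_b\in\PP_b$.

\begin{claim}\label{claim:components}
If $|b|\ge2$ and $P_b\ne0$, then $\rk P_b\ge k+2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:components}]
Put $T_j=T^b_{x^{(j)}}$. Then $P_b=\lim_jc_j\rho_j^{|b|}\,T_j(F)$, so $T_j\ne0$ for large $j$. Along a subsequence, $T_j/\|T_j\|$ converges to a map $T$ with $[T]\in X_b$. By \eqref{eq:generic}, $T(F)$ has rank at least $k+2$, and in particular it is nonzero. The lines $\C\,T_j(F)$ therefore converge both to $\C\,T(F)$ and to $\C P_b$. Hence $P_b$ is a nonzero multiple of $T(F)$.
\end{proof}

Suppose that $m=\deg P\ge2$, and let $Q=\sum_{|b|=m}P_b$ be its top form. Choose $e\in\N^s$ such that $b\mapsto e\cdot b$ attains its minimum on $\{b;\ |b|=m,\ P_b\ne0\}$ at a single point $b_0$. Then
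$$
P_{b_0}(w)=\lim_{\tau\to0}\tau^{-e\cdot b_0}\,Q(\tau^{e_1}w_1,\dots,\tau^{e_s}w_s).
$$
For $\tau\ne0$, the form under the limit has the same rank as $Q$. If this rank were less than $k+2$, then Lemma \ref{lem:rank}(a) would give $\rk P_{b_0}<k+2$, contradicting Claim \ref{claim:components}. So $\rk Q\ge k+2$.

Statement (i) now follows from Proposition \ref{prop:criterion}. The initial form in (ii) is a homogeneous limit of $\mathcal F$ of degree at least $2$, obtained with $x^{(j)}=x$, $t_j=F(x)$ and $\rho_j\to0$. This proves (ii).
\end{proof}

\begin{theorem}\label{thm:stable}
Let $f$ be a weighted homogeneous polynomial on $\C^s$ with an isolated critical point at $0$. Let $k\ge0$ and $r\ge4(s+k+2)$. Then there is a polynomial $F$ on $\C^{rs}$ with an isolated critical point, and with the same weights, multiplicity and embedded topological type as $f^{[r]}$, whose fibres are LNE and linearly $k$-connected with a common constant. The critical locus of its initial form has codimension at least $k+2$.
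\end{theorem}

\begin{proof}
Let $\omega_1,\dots,\omega_s$ be the weights of $f$, and let $\A\subset\N^s$ be the set of exponents of its monomials. Give the weight $\omega_i$ to every variable of the $i$-th block. Then all the elements of $\PP_\A$ are weighted homogeneous of the same weighted degree as $f$, and
$$
f^{[r]}(w)=\sum_{j=1}^rf(w_{1j},\dots,w_{sj})
$$
is one of them.

The critical locus of any $F\in\PP_\A$ contains $0$ and is invariant under the action
$$
\lambda\cdot w=(\lambda^{\omega_1}w_1,\dots,\lambda^{\omega_s}w_s),\qquad\lambda>0.
$$
So it equals $\{0\}$ exactly when its dimension at $0$ is zero. By upper semicontinuity of this dimension, the set
$$
\mathcal V=\{F\in\PP_\A;\ \Crit(F)=\{0\}\}
$$
is Zariski open. It contains $f^{[r]}$. Let $\mathcal U$ be given by Theorem \ref{thm:generic}, and choose $F\in\mathcal U\cap\mathcal V$ with a nonzero component in each $\PP_a$, $a\in\A$. The order of $F$ at $0$ is $\min_{a\in\A}|a|$, which is also the order of $f^{[r]}$. The assertions on the fibres and on the initial form hold by Theorem \ref{thm:generic}.

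It remains to compare the topological types. Since $\mathcal V$ is connected, there is a smooth path $(F_\tau)_{\tau\in[0,1]}$ in $\mathcal V$ from $f^{[r]}$ to $F$. Each nonzero orbit of the action meets the unit sphere $\mathbb S$ exactly once, and transversally. The sets $V(F_\tau)\setminus\{0\}$ are smooth and invariant, so zero is a regular value of $F_\tau|_{\mathbb S}$ for every $\tau$. By Ehresmann's theorem and isotopy extension, there is a diffeomorphism $\psi$ of $\mathbb S$ taking $V(F_0)\cap\mathbb S$ onto $V(F_1)\cap\mathbb S$. Setting
$$
\Psi(0)=0,\qquad\Psi(\lambda\cdot w)=\lambda\cdot\psi(w)\quad(w\in\mathbb S,\ \lambda>0),
$$
we obtain a homeomorphism of $\C^{rs}$ which takes $V(f^{[r]})$ onto $V(F)$.
\end{proof}

We now quote the main theorem of \cite{O1}, together with its corollary there on right equivalence.

\begin{theorem}[\cite{O1}]\label{thm:openai}
There are an integer $N$ and weighted homogeneous polynomials $f,g$ on $\C^N$, with isolated critical points and of orders $2$ and $3$ at $0$, such that $f=g\circ\varphi$ for a germ of homeomorphism $\varphi\colon(\C^N,0)\to(\C^N,0)$.
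\end{theorem}

\begin{theorem}\label{thm:zariski}
For every $k\ge0$ there are an integer $n$ and weighted homogeneous polynomials $F,G$ on $\C^n$, with isolated critical points, such that:
\begin{enumerate}
\item[(i)] $(\C^n,V(F),0)$ and $(\C^n,V(G),0)$ are homeomorphic;
\item[(ii)] $V(F)$ and $V(G)$ are LNE and linearly $k$-connected;
\item[(iii)] the critical loci of the initial forms of $F$ and $G$ have codimension at least $k+2$;
\item[(iv)] the multiplicities of $V(F)$ and $V(G)$ at $0$ are $2$ and $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N,f,g,\varphi$ from Theorem \ref{thm:openai}. Put $r=4(N+k+2)$ and $n=rN$. Near the origin,
$$
f^{[r]}=g^{[r]}\circ(\varphi\times\dots\times\varphi).
$$
So $f^{[r]}$ and $g^{[r]}$ have the same embedded topological type, and their orders are $2$ and $3$. Let $F$ and $G$ be obtained from $f$ and $g$ by Theorem \ref{thm:stable}. They are reduced, because their critical points are isolated and $n\geq2$. Their orders are therefore the multiplicities of their zero sets, and (i)--(iv) follow.
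\end{proof}

\begin{corollary}\label{cor:links}
Zariski's multiplicity question has a negative answer within the class of isolated hypersurface singularities which have all of the following properties: the germ is LNE, its links of small radii are LNE with a common constant, and its tangent cone is reduced, irreducible and normal.
\end{corollary}

\begin{proof}
Take $k=1$ in Theorem \ref{thm:zariski}. The links are connected \cite{Mi}, so they are LNE with a common constant by the link criterion of Mendes and Sampaio \cite{MS}. By (iii), each tangent cone is a hypersurface which is nonsingular in codimension one as a scheme. It is normal by Serre's criterion and, being connected, it is irreducible.
\end{proof}

If non-isolated singularities are allowed, one topological type can contain LNE germs of many multiplicities.

\begin{corollary}\label{cor:many}
For every $p\ge1$ there is an embedded topological type which contains reduced LNE hypersurface germs of each of the multiplicities $2p,2p+1,\dots,3p$.
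\end{corollary}

\begin{proof}
Take $F,G$ from Theorem \ref{thm:zariski}. For $0\le j\le p$ and $x=(x^1,\dots,x^p)\in(\C^n)^p$, put
$$
H_j(x)=G(x^1)\cdots G(x^j)\,F(x^{j+1})\cdots F(x^p).
$$
This polynomial is reduced and has order $2p+j$. Products of the homeomorphism in (i) with identity maps show that all the $V(H_j)$ have the same embedded topological type at $0$.

Write $V(H_j)=Y_1\cup\dots\cup Y_p$, where $Y_i$ is the zero set of the $i$-th factor. Each $Y_i$ is LNE, being the product of an LNE set and a linear space. Let $x\in Y_i$ and $y\in Y_l$ with $i\ne l$, and let $z$ be obtained from $x$ by replacing $x^l$ with $y^l$. The segment $[x,z]$ lies in $Y_i$, the segment $[z,y]$ lies in $Y_l$, and their total length is at most $2\|x-y\|$. Hence $V(H_j)$ is LNE.
\end{proof}

\begin{remark}
In Theorem \ref{thm:zariski} we have $n=4N(N+k+2)$, so the codimension in (iii) is at least a fixed positive fraction of $n$. It cannot be equal to $n$ for both germs. Indeed, a germ of order $m$ whose initial form has an isolated critical point has Milnor number $(m-1)^n$, and the Milnor number is a topological invariant.
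\end{remark}

We finish by showing that both operations in Theorem \ref{thm:stable} are needed.

\begin{example}\label{ex:sum}
Let $f=x^2y+y^5$, so that $f^{[r]}=\sum_j(x_j^2y_j+y_j^5)$. For $t>0$, let $p_t$ be the point with $y_1=t$ and all other coordinates zero. Writing $w=(\xi_1,\eta_1,\dots,\xi_r,\eta_r)$, we have
$$
t^{-5}f^{[r]}(p_t+t^2w)=\xi_1^2+1+O(t),
$$
uniformly for bounded $w$. The two points given by $w=(\pm i,0,\dots,0)$ lie on $V(f^{[r]})$, at distance $2t^2$. Along a path of length at most $Ct^2$ between them, $w$ stays bounded and $\xi_1$ takes a real value. At such a point $\xi_1^2+1\ge1$, so for small $t$ the path leaves $V(f^{[r]})$. Thus $V(f^{[r]})$ is not LNE at $0$ for any $r$.

On the other hand, for $r\ge16$ Theorem \ref{thm:stable} gives a topologically trivial deformation of $f^{[r]}$ to an LNE germ. In particular, normal embedding is not an invariant of the embedded topological type of an isolated hypersurface singularity.
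\end{example}

\begin{example}\label{ex:curve}
A plane curve germ is LNE exactly when its branches are smooth and pairwise transverse (see \cite{FP}). This property depends only on the embedded topological type, and the curve $x^2y+y^5=0$ has two tangent branches. So no germ with its embedded topological type is LNE, and Theorem \ref{thm:stable} fails for $r=1$.
\end{example}

\end{document}
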